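\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\title{Future complete solutions without symmetry of the\\ Einstein-Vlasov-Fokker-Planck system\\ with cosmological scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Einstein-Vlasov-Fokker-Planck system with cosmological scalar field the particle current is forced to be a gradient. The system is therefore overdetermined, and the existence of solutions without symmetry has been an open question. We construct future geodesically complete, asymptotically de Sitter solutions, with no symmetry or smallness assumption, for arbitrary real-analytic data at future infinity on any closed three-manifold. When the diffusion constant is at most $1/12$ of the limiting Hubble rate, we also determine, up to a borderline case, which metrics occur in this class. Their expansion at infinity is fixed through order four, obeys one matrix inequality at order five, and is arbitrary from then on. In contrast, an open dense set of non-vacuum Cauchy data satisfying the constraints has no solution, even locally in time.
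\end{abstract}

\section{Introduction}
This paper addresses the existence of solutions to the Einstein-Vlasov-Fokker-Planck system when no symmetry is imposed. The system was introduced by Calogero~\cite{C}. It models a self-gravitating gas of unit mass particles whose momenta diffuse, the energy being supplied by a cosmological scalar field $\phi$ that plays the role of dark energy. It reads
\begin{subequations}\label{EVFP}
\begin{align}
&Lf=\sigma\mathcal D_pf,\label{FP}\\
&G_{\mu\nu}+\phi\, g_{\mu\nu}=T_{\mu\nu}.\label{EE}
\end{align}
\end{subequations}
Here $f\geq0$ is the distribution function, $L$ is the Liouville operator of the metric $g$, $\mathcal D_p$ is the Laplace-Beltrami operator on the fibers of the mass-shell, $\sigma>0$ is the diffusion constant, $G$ is the Einstein tensor, and $T$ is the energy-momentum tensor of $f$.

The Newtonian analogue of~\eqref{EVFP}, the Vlasov-Poisson-Fokker-Planck system, has global solutions for general initial data~\cite{Bou}. The relativistic system presents an obstacle with no Newtonian counterpart. If $J$ is the particle current, the Bianchi identity gives
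\begin{equation}\label{grad}
\nabla_\mu\phi=3\sigma J_\mu .
\end{equation}
So $J$ must be irrotational at all times, although~\eqref{FP} already determines the evolution of $f$. Calogero pointed out that this makes the very existence of solutions a difficult question~\cite[Section 4]{C}. The restriction holds automatically in the spatially homogeneous and isotropic case, where Calogero and Pankavich~\cite{CP} found criteria for blow-up and for global existence with accelerated expansion. As far as we know, no solution of~\eqref{EVFP} with a spatially inhomogeneous metric has been constructed before. The existing work on inhomogeneities concerns a fluid version of the model, and is perturbative~\cite{CV} or numerical~\cite{SH}.

Without diffusion, $\phi$ is a constant. When it is positive, two kinds of global results without symmetry are available. Expanding solutions of the Einstein-Vlasov system are stable under perturbations of the Cauchy data~\cite{Ri}, and vacuum solutions can be constructed from data at future infinity~\cite{Fr,Re}, with the expansion found by Starobinsky~\cite{St}. We show that for~\eqref{EVFP} the first statement fails, while the second holds in a much stronger form.
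\begin{itemize}
\item For every $\sigma>0$ and all analytic data at infinity there is a future geodesically complete solution with $f>0$. Beyond a finite order, the Taylor series of its metric can be chosen freely (Theorems~\ref{exist} and~\ref{asym}).
\item If $\sigma$ is at most $1/12$ of the limiting Hubble rate, the only conditions on the metric are its expansion through order four and one inequality at order five. The strict inequality is sufficient and the weak one is necessary (Theorem~\ref{char}).
\item Generic non-vacuum Cauchy data have no development (Theorem~\ref{nonex}). Nevertheless, on a late slice of the solutions above, every small analytic perturbation of the two fundamental forms is realized by a future complete solution (Corollary~\ref{cauchy}).
\end{itemize}
Our solutions are defined to the future of a sufficiently late Cauchy surface. Their distribution functions have finite energy and decay like $|p|^{-5}$. We do not know whether this power-law tail can be avoided.

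The method is to prescribe the metric and read the matter terms from~\eqref{EE}, in the manner of Synge~\cite{Sy}. What remains is to solve the linear equation~\eqref{FP} with prescribed moments. For the geodesic flow of a Riemannian metric, problems of this type arise in tensor tomography~\cite{PSU,PZ}. As in~\cite{EMT,PSU}, we expand $f$ in spherical harmonics. We also expand in powers of $e^{-t}$. The leading term is the J\"uttner distribution, whose role for diffusion in an exponentially expanding universe is known from~\cite{An,Ha}. If power-law tails are allowed, each higher order contains one free constant for each harmonic, and we use these constants to fix the moments. The main difficulty is convergence: the $j$th step loses a spatial derivative and so has to gain a factor $1/j$. We obtain this gain by a maximum principle for the Laplace transform in the energy, with a boundary condition imposed at a point that moves with the degree of the harmonic.

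In Section~\ref{der} we derive the equations near future infinity. Section~\ref{ex} contains the estimates and the existence and non-existence theorems. In Section~\ref{as} we describe the late-time behavior of the solutions and return to the Cauchy problem.

\section{Derivation of the equations}\label{der}
Greek indices run from $0$ to $3$ and $a,b,c$ from $1$ to $3$. All components refer to orthonormal frames, and analytic means real-analytic. A point of the mass-shell has components $(E,p)$, where $E=\sqrt{1+|p|^2}$, and
\[
\mathcal D_p=\Delta_p+(p\cdot\nabla_p)(p\cdot\nabla_p+2),\qquad
J^\mu=\int fp^\mu\frac{dp}{E},\qquad T^{\mu\nu}=\int fp^\mu p^\nu\frac{dp}{E}.
\]
The operator $\mathcal D_p$ is symmetric with respect to $dp/E$. Solutions of~\eqref{FP} satisfy
\begin{equation}\label{cons}
\nabla_\mu J^\mu=0,\qquad\nabla_\mu T^{\mu\nu}=3\sigma J^\nu,
\end{equation}
see~\cite{C}. A cutoff in $E$ shows that a locally uniform bound $|f|\le CE^{-5}$ suffices for this.

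Multiplying the metric by a constant, we normalize the limit $\phi_\infty>0$ of the scalar field to be $3$. In general, $\sigma$ is to be read below as $\sigma/H_\infty$, where $H_\infty=\sqrt{\phi_\infty/3}$. Let $\Sigma$ be a closed analytic three-manifold and consider
\begin{equation}\label{metric}
g=-dt^2+e^{2t}h=\tau^{-2}(-d\tau^2+h),\qquad \tau=e^{-t}\in(0,\tau_0),
\end{equation}
where $h=\sum\tau^mh_m$ is a family of Riemannian metrics on $\Sigma$, analytic in $(\tau,x)$ up to $\tau=0$. Traces of the $h_m$ are taken with respect to $h_0$.

Extend a local analytic orthonormal frame $X_a$ of $h_0$ by solving $\partial_\tau X_a=-\frac12h^{-1}(\partial_\tau h)X_a$. Then $e_0=-\tau\partial_\tau$, $e_a=\tau X_a$ is an orthonormal frame of $g$ which is parallel along $e_0$. Two such frames differ by an $O(3)$-valued function of $x$ alone. Our constructions will be $O(3)$-equivariant, and hence global on $\Sigma$. The second fundamental form of the slices is $K_{ab}=\delta_{ab}+\tau\kappa_{ab}$, with $\kappa_{ab}=-\frac12\partial_\tau h(X_a,X_b)$, and
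\begin{equation}\label{B}
L=-E(\tau\partial_\tau+p\cdot\nabla_p)+\tau B,\qquad
B=p^aX_a-(E\kappa_{ab}p^b+\Gamma_{abc}p^bp^c)\partial_{p^a}=\sum_{i\geq0}\tau^iB_i .
\end{equation}
The coefficients $\Gamma_{abc}=h(X_a,\nabla^h_{X_b}X_c)$ are antisymmetric in $a,c$. For $f=\sum\tau^{j+3}f_j(x,p)$, equation~\eqref{FP} becomes
\begin{equation}\label{hier}
A_jf_j=S_j:=\sum_{i<j}B_{j-1-i}f_i,\qquad A_j=\sigma\mathcal D_p+E(p\cdot\nabla_p+j+3).
\end{equation}
The adjoint of $A_j$ with respect to $dp/E$ is $A_j^*=\sigma\mathcal D_p+E(j-p\cdot\nabla_p)$.

Given a constant $N>0$, let $f_0$ be the multiple of $e^{-E/\sigma}$ with $\int f_0\,dp=N$. It solves $A_0f_0=0$. Its pressure is $\sigma N$, and we denote its energy density by $\rho_0=\int f_0E\,dp$. If $h_1=0$, then $S_1=0$, and with $f_1=0$ we get
\begin{equation}\label{S2}
S_2=-\sigma^{-1}h_2(p,p)f_0 .
\end{equation}

\begin{Definition}
Asymptotic data consist of an analytic Riemannian metric $h_0$ on $\Sigma$, an analytic symmetric tensor $\Pi$ with zero trace and divergence, and a constant $N>0$. A regular solution with these data is a smooth solution of~\eqref{EVFP} on some $(0,\tau_0)\times\Sigma$, with $f\geq0$, such that:
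\begin{itemize}
\item[(i)] $g$ has the form~\eqref{metric}, $h|_{\tau=0}=h_0$, and the trace-free part of $h_3$ is $\Pi$;
\item[(ii)] $\phi$ is analytic up to $\tau=0$, where it equals $3$;
\item[(iii)] there are continuous functions $f_j$ such that
\begin{equation}\label{series}
f=\tau^3\Big(f_0+\sum_{j\geq2}\tau^jf_j\Big),\qquad |f_j|\le C^jE^{-5}.
\end{equation}
\end{itemize}
\end{Definition}
Taking $N$ constant only selects a representative $h_0$ of the conformal class at infinity.

We turn to the Einstein equations. The Gauss, Codazzi and Ricci equations are
\begin{gather*}
2G_{00}=\tau^2R_h+(\tr K)^2-|K|^2,\qquad G_{0a}=\tau(\operatorname{div}_hK-d\tr K)(X_a),\\
R_{ab}=\tau^2\mathrm{Ric}_h(X_a,X_b)-\tau\partial_\tau K_{ab}+(\tr K)K_{ab},
\end{gather*}
where $K$ is regarded as an endomorphism. Adding $\tau^mu(x)$ to $h$, with $m\geq1$, changes $K$ by $-\frac m2\tau^mu+O(\tau^{m+1})$. Hence, up to errors $O(\tau^{m+1})$,
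\begin{equation}\label{var}
\begin{gathered}
\delta G_{00}=-m\tau^m\tr u,\qquad\delta G_{0a}=0,\qquad
\delta G_{ab}=\tfrac12m(m-3)\tau^m(u_{ab}-\delta_{ab}\tr u),\\
\delta\tr_gG=-m(m-4)\tau^m\tr u .
\end{gathered}
\end{equation}
If $h_1=0$, $m=3$ and $u$ is a constant multiple of $h_0$, the errors are $O(\tau^5)$.

By~\cite[Theorem 1]{Re} there is a unique formal series $h^{\rm vac}$, with coefficients $h_0$ and $\Pi$ at orders $0$ and $3$, for which~\eqref{metric} solves $G+3g=0$. It has $h_1^{\rm vac}=0$. Its coefficients are differential expressions in $h_0$ and $\Pi$, so they are analytic. We call an analytic family $h$ \emph{admissible} if
\begin{equation}\label{adm}
h=h^{\rm vac}-\tfrac19(\rho_0+\sigma N)\tau^3h_0+O(\tau^5).
\end{equation}
This places no restriction on $h_5,h_6,\dots$

By~\eqref{grad} and~\eqref{cons} the scalar field solves $\Box_g\phi=0$, that is,
\[
\tau\partial_\tau(\tau\partial_\tau-3)\phi=\tau^2\Delta_h\phi-\tfrac12\tau^2\tr_h(\partial_\tau h)\,\partial_\tau\phi .
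\]
For admissible $h$ this equation has a unique formal solution $\phi^h=\sum\tau^m\phi_m=3+\sigma N\tau^3+O(\tau^5)$, and $\phi_m$ depends only on $h_0,\dots,h_{m-3}$.

The series converges by Nagumo's argument~\cite{Na}, which we recall for later use. Extend the coefficients to a small complex polydisc in $x$, and let $d(x)\le1$ be the distance to its boundary. For holomorphic $u$ with values in a Banach space,
\begin{equation}\label{nagumo}
\|u\|\le d^{-i}\quad\Longrightarrow\quad\|\partial_xu\|\le e(i+1)d^{-i-1}.
\end{equation}
Thus $\alpha_m=\sup d^m|\phi_m|$ satisfies $\alpha_m\le\sum_{i<m}C^{m-i}\alpha_i$ for $m\geq4$, and so grows at most geometrically.

For admissible $h$ we set
\[
\widetilde T=G+\phi^hg,\qquad\widetilde J=(3\sigma)^{-1}\nabla\phi^h .
\]
These tensors satisfy~\eqref{cons}, and by~\eqref{var} and~\eqref{adm},
\begin{equation}\label{lead}
\widetilde T^{\mu\nu}=\tau^3\operatorname{diag}(\rho_0,\sigma N,\sigma N,\sigma N)+O(\tau^5),\qquad
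\widetilde J^0=N\tau^3+O(\tau^5),\qquad\widetilde J^a=O(\tau^6).
\end{equation}
Let $\cH_\ell$ be the space of homogeneous harmonic polynomials in $p$ of degree $\ell$, with the norm of $L^2(S^2)$. Define a linear functional $\nu=\sum\tau^{j+3}\nu_j(x)$ on $\cH_0\oplus\cH_1\oplus\cH_2$ by
\[
\nu(1)=-\tr_g\widetilde T,\qquad\nu(p^a)=\widetilde J^a,\qquad\nu(c_{ab}p^ap^b)=c_{ab}\widetilde T^{ab}\quad(c_{aa}=0).
\]
We shall solve~\eqref{hier} under the moment conditions
\begin{equation}\label{mom}
\int f_jY\,\frac{dp}{E}=\nu_j(Y),\qquad Y\in\cH_0\oplus\cH_1\oplus\cH_2 .
\end{equation}
By~\eqref{lead}, they hold for $j=0,1$.

Finally, writing $[\,\cdot\,]_5$ for the coefficient of $\tau^5$, we define a symmetric tensor on $\Sigma$ by
\begin{equation}\label{Theta}
\sigma^{-1}\Theta^{ab}=2\delta^{ab}[\tr_g\widetilde T]_5-8[\widetilde T^{ab}]_5-(\rho_0+\sigma N)(2h_2^{ab}+\delta^{ab}\tr h_2).
\end{equation}
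By~\eqref{var},
\[
\Theta=10\sigma\big(3(\tr h_5)h_0-4h_5\big)+\Theta_0,
\]
where $\Theta_0$ depends only on $\sigma$ and the asymptotic data. The sign of $\Theta$ will decide whether $f$ can be positive.

\section{Existence of regular solutions}\label{ex}
We first check that the moment conditions imply all the Einstein equations.

\begin{Lemma}\label{match}
Let $h$ be admissible and let $f$ be a smooth solution of~\eqref{FP} of the form~\eqref{series}, with $J,T$ analytic up to $\tau=0$. If~\eqref{mom} holds for all $j$, then $J=\widetilde J$ and $T=\widetilde T$.
\end{Lemma}
\begin{proof}
The field $J-\widetilde J$ is divergence-free and parallel to $e_0$. So $\tau^{-3}\sqrt{\det h}\,(J^0-\widetilde J^0)$ is independent of $\tau$, and it vanishes by~\eqref{lead}. Therefore $T-\widetilde T$ is divergence-free. It is also trace-free, and its spatial part is a multiple of $\delta^{ab}$. Its components $\varrho=(T-\widetilde T)^{00}$ and $w^a=(T-\widetilde T)^{0a}$ thus satisfy
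\[
\tau\partial_\tau\varrho=\tfrac43(\tr K)\varrho+\tau\operatorname{div}_h(w^aX_a),\qquad
\tau\partial_\tau w^a=(\tr K)w^a+K_{ab}w^b+\tfrac\tau3X_a\varrho .
\]
The first non-zero Taylor coefficient of $(\varrho,w)$ can then only occur at order $4$. But $(\varrho,w)=O(\tau^5)$ by~\eqref{lead}.
\end{proof}

\subsection{Estimates for the Fokker-Planck equation}
In this subsection $f$ is a function of $p$ alone, and $C,c>0$ depend only on $\sigma$ unless otherwise stated. Complex values are allowed, and the comparison arguments are then applied to real and imaginary parts. For $Y\in\cH_\ell$ and $\beta>0$ define the profile and the transform of $f$ by
\begin{align}
f_Y(E)&=\frac{(1+E)^\ell}{|p|^\ell}\int_{S^2}f(|p|\omega)Y(\omega)\,d\omega,\notag\\
\hat f_Y(\beta)&=\int fYe^{-\beta E}\frac{dp}{E}=\int_1^\infty f_Y(E)(E-1)^{\ell+\frac12}(E+1)^{\frac12}e^{-\beta E}\,dE.\label{transf}
\end{align}
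Then $f=\sum(1+E)^{-\ell}f_Y(E)Y(p)$, summed over real orthonormal bases of the $\cH_\ell$. We say that $f$ has degree at most $\Lambda$ if $f_Y=0$ for $\ell>\Lambda$. Let $\cX_\Lambda$ be the Banach space of such $f$ with $f_Y\in C^1[1,\infty)$ and $E^5(|f_Y|+E|f_Y'|)$ bounded. Let $\mathcal S_\Lambda$ be the space of such $f$ with $E^4f_Y$ continuous and bounded on $[1,\infty)$.

We have
\[
\mathcal D_p(F(E)Y)=\big[(E^2-1)F''+(2\ell+3)EF'+\ell(\ell+2)F\big]Y .
\]
It follows that, for $f\in\cX_\Lambda$, the equation $A_jf=S$ holds in distributions if and only if each $F=f_Y$ solves
\begin{equation}\label{rad}
\sigma(E^2-1)F''+\big(E^2-1+\sigma(3E+2\ell)\big)F'+\Big((j+3)E+\ell+\frac{\sigma\ell}{1+E}\Big)F=S_Y .
\end{equation}
Applying $A_j^*$ to $Ye^{-\beta E}$, we also find
\begin{equation}\label{lap}
\cM_\ell\hat f_Y=\hat S_Y,\qquad\cM_ny:=\fa y''-\fb_ny'+\big(\sigma n(n+2)-\fa\big)y,
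\end{equation}
where
\[
\fa=\beta(1+\sigma\beta),\qquad\fb_n=j-n-\sigma(2n+3)\beta .
\]
We shall use the following form of the maximum principle. Suppose that $U>0$, $\cM_\ell U<0$ and $|\cM_\ell y|\le-\cM_\ell U$ on an open interval, and that $\limsup|y|/U\le1$ at both ends. Then $|y|\le U$. Indeed, at an interior maximum $A>1$ of $\pm y/U$ we would have $0\geq\cM_\ell(\pm y-AU)>0$.

For~\eqref{rad} we use the weight
\[
Z_{j\ell}(E)=e^{M_1\Psi(\min\{E,M_2j\})}\min\Big\{1,\frac{M_2j}{E}\Big\}^5,\qquad
\Psi(E)=\int_1^E\frac{ju\,du}{\sqrt{(\ell+1)^2+j(u^3-1)}} .
\]
It is nondecreasing in $j$, and
\begin{equation}\label{Psi}
|\partial_\ell\Psi|\le\tfrac23,\qquad\Psi\le2\sqrt{j(E-1)},\qquad\Psi\le\frac{2j(E-1)}{\ell+1}\quad\text{for }E\le2 .
\end{equation}
In particular $Z_{j\ell}\le C^jE^{-5}$, once $M_1,M_2$ are fixed by the next lemma.

\begin{Lemma}\label{radial}
For continuous $S_Y$, equation~\eqref{rad} has a unique solution in $C^1[1,\infty)$ with a given value $F(1)$. There are $M_1,M_2$, depending only on $\sigma$, for which the following holds.
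\begin{itemize}
\item[(i)] Let $j\geq3$, $\ell\le2j$, $|F(1)|\le A$ and $|S_Y|\le AjEZ_{j\ell}$. Then
\[
|F|+\frac Ej|F'|\le CAZ_{j\ell},\qquad\text{and}\quad|F-F(1)|\le A(Z_{j\ell}-1)\ \text{ for }E\le2 .
\]
For $\ell>2j$ the first bound holds with a constant depending on $j,\ell$.
\item[(ii)] Let $j=2$ and let $S_Y$ decay exponentially. Then $F'=O(E^{-6})$, and $E^5F$ has a limit at infinity. If this limit is zero, $F$ decays exponentially.
\end{itemize}
\end{Lemma}
\begin{proof}
Write~\eqref{rad} as $\mathcal VF+VF=S_Y$, where $V$ is the coefficient of $F$. The $C^1$ solutions of $\mathcal VF=z$ are given by
\[
F'(E)=\frac1{w(E)}\int_1^E\frac{w(u)z(u)}{\sigma(u^2-1)}\,du,
\]
with an integrating factor $w>0$ that behaves like $(E-1)^{\ell+3/2}$ at $E=1$. So~\eqref{rad} is a Volterra equation, which is solved by Picard iteration, and the map $z\mapsto(F-F(1),F')$ preserves positivity.

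(i) Here $0<V\le CjE$. Put $s=((\ell+1)^2+j(E^3-1))^{1/2}\geq E$. Then $\Psi'=jE/s$ and $\Psi''\geq-\frac32\Psi'^2$. For $M_1\geq3$, the function $Z=e^{M_1\Psi}$ therefore satisfies
\[
\mathcal VZ\geq\sigma M_1jEZ\,\frac{jE(E^2-1)+(\ell+1)^2}{s^2}\geq\tfrac23\sigma M_1jEZ .
\]
Fix $M_1$ so that the right hand side exceeds $(V+jE)Z$. The iteration then gives $|F-F(1)|\le A(Z-1)$ and $|F'|\le AZ'$. As $E^2/s\le4+\sqrt{2M_2}$ for $E\le E_1:=M_2j$, this proves the claim on $[1,E_1]$.

For $E\geq E_1$ put $U_1=E^5F$ and $U_2=j^{-1}E^6\big(F'+(j+3)F/E\big)$. Dividing~\eqref{rad} by $E^2-1$, we obtain
\[
EU_1'+(j-2)U_1=jU_2,\qquad|\sigma U_2'+U_2|\le\frac{C}{j}E^4|S_Y|+\frac{C}{M_2}(|U_1|+|U_2|),
\]
with $C$ independent of $M_2\geq1$. On any interval $[E_1,E_2]$ we have
\[
\sup|U_1|\le|U_1(E_1)|+3\sup|U_2|,\qquad\sup|U_2|\le|U_2(E_1)|+\sup|\sigma U_2'+U_2| .
\]
For large $M_2$ the term with $C/M_2$ is absorbed, and the claim follows. If $\ell>2j$, the same proof applies with constants depending on $j,\ell$.

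(ii) The point $E=\infty$ is an irregular singularity of rank one. The homogeneous equation has solutions asymptotic to $E^{-5}$ and $E^2e^{-E/\sigma}$, and these relations can be differentiated~\cite[Chapter 7]{Ol}. Variation of constants gives a particular solution which decays exponentially together with its derivative.
\end{proof}

By (ii), a solution $f\in\cX_\Lambda$ of $A_2f=S$, with $S$ decaying exponentially, has a \emph{tail}
\[
\theta(\omega)=\lim_{r\to\infty}r^5f(r\omega).
\]
Let $\chi_r=\chi(E/r)$, where $\chi$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\varphi$ be a polynomial of degree two in $(E,p)$, with quadratic part $\varphi_2$. Testing the equation with $\chi_r\varphi$ gives
\begin{equation}\label{tail}
\int(S\varphi-fA_2^*\varphi)\frac{dp}{E}=\lim_{r\to\infty}\int f\varphi\,(-p\cdot\nabla_p\chi_r)\,dp=\int_{S^2}\theta(\omega)\varphi_2(1,\omega)\,d\omega .
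\end{equation}
The first equality needs only $|f|\le CE^{-5}$.

The next lemma shows that the free constant $F(1)$ can be used to adjust moments and tails.

\begin{Lemma}\label{nondeg}
Let $j\geq2$, let $F$ solve~\eqref{rad} with $S_Y=0$ and $F(1)=1$, and let $y$ be its transform~\eqref{transf}.
\begin{itemize}
\item[(a)] $y(0)\neq0$ if $\ell\le1$, or if $\ell=2$ and $\sigma\le1/12$.
\item[(b)] For $j=2$, $\lim E^5F\neq0$ if $\ell=0$, or if $\ell$ is even and $\sigma\le1/12$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) As $F(1)=1$, the function $y$ is positive for large $\beta$. It decays exponentially. For $\ell=0$ we have $\cM_01=-\fa<0$, so $y(0)=0$ would force $y=0$.

For $\ell=2$ we have
\begin{equation}\label{sqrt}
\cM_2\sqrt\beta\le\Big(\frac{45}4\sigma-\beta-\frac1{4\beta}-\frac{j-2}{2\beta}\Big)\sqrt\beta,
\end{equation}
which is negative for $\sigma\le1/12$. If $y(0)=0$, then $F=O(E^{-5})$ gives $y=O(\beta\log\beta)$ near zero, and again $y=0$.

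For $\ell=1$ the equation is $(\fa y'-(j-3\sigma\beta)y)'=\fa y$, so
\[
\fa y'-(j-3\sigma\beta)y=-\int_\beta^\infty\fa y .
\]
At the largest positive zero of $y$ this would give $y'<0$, which is impossible. Thus $y>0$ and $jy(0)=\int_0^\infty\fa y>0$.

(b) We have $A_2^*(|p|^2-8\sigma E+12\sigma^2)=-10\sigma$, and $A_2^*Y=8\sigma Y$ for $Y\in\cH_2$. So the cases $\ell=0,2$ follow from (a) and~\eqref{tail}.

Let $\ell\geq4$ and suppose that the limit vanishes. The radial function $u=|p|^\ell(1+E)^{-\ell}F$ then decays exponentially, and $A_2u=\sigma\ell(\ell+1)|p|^{-2}u$. By Kato's inequality, $A_2|u|\geq20\sigma|p|^{-2}|u|$ in distributions. Testing with $|p|^4$ yields
\[
\int|u|\,(24\sigma-2E)|p|^4\,\frac{dp}{E}\geq0 .
\]
For $\sigma\le1/12$ this implies $u=0$, a contradiction.
\end{proof}

For large $j$ we need uniform bounds. Put
\[
P_n(\beta)=\max\{1,n/\beta\}^{(n-5/2)_+},\qquad\eta_n=\frac{j}{2\sigma(2n+3)},\qquad W_{\ell,n}=P_n\,e^{\beta/2+\Phi_\ell},
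\]
where $\Phi_\ell=0$ for $\ell\le2$, and for $\ell\geq3$
\[
\Phi_\ell(\beta)=M_3\bigg[(4\ell-\beta)_++(2\ell+3)\Big(1+\frac{\min\{\beta,4\ell\}}{\eta_\ell}\Big)^{-1/2}\bigg].
\]
The function $\Phi_\ell$ is nonincreasing in $\beta$ and nondecreasing in $j$. Moreover
\begin{equation}\label{Phi}
0\le\Phi_\ell\le7M_3\ell,\qquad|\Phi_{\ell+1}-\Phi_\ell|\le CM_3 .
\end{equation}
The last bound holds because $\min\{\beta,4\ell\}/\eta_\ell$ changes by a factor $1+O(1/\ell)$ when $\ell$ increases by one. We also record that
\begin{equation}\label{P}
\begin{gathered}
P_n\le P_{n+1}\le e\max\{1,(n+1)/\beta\}P_n,\qquad-\beta P_n'/P_n\geq n-\tfrac52-\beta,\\
P_{n+1}\geq\max\{1,(n+1)/\beta\}P_n\quad\text{for }n\geq3,
\end{gathered}
\end{equation}
and that~\eqref{transf} implies
\begin{equation}\label{crude}
|\hat f_Y^{(k)}(\beta)|\le\sup(E^5|f_Y|)\int_1^\infty E^{\ell+k-4}e^{-\beta E}dE\le2P_{\ell+k}(\beta)\sup(E^5|f_Y|).
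\end{equation}

Given further constants $M_4,R\geq1$, let $\|f\|_j$ and $\|S\|_j'$ be the least numbers such that, for all $\ell$ and all unit vectors $Y\in\cH_\ell$,
\begin{align*}
|f_Y|+\frac Ej|f_Y'|&\le\|f\|_j\,M_4^jZ_{j\ell},&|\hat f_Y^{(k)}|&\le\|f\|_j\,R^kW_{\ell,\ell+k}&&(k\geq0),\\
|S_Y|&\le\|S\|_j'\,jE\,M_4^jZ_{j\ell},&|\hat S_Y^{(k)}|&\le\|S\|_j'\,(j+\beta)R^kW_{\ell,\ell+k+1}&&(0\le k\le j).
\end{align*}
The norm $\|\cdot\|_j$ is nonincreasing in $j$. By~\eqref{crude} it is equivalent to the natural norm on each $\cX_\Lambda$. The following is our main estimate.

\begin{Proposition}\label{main}
There are $M_3,M_4,R,j_*,C$, depending only on $\sigma$, with the following property. Let $j\geq j_*$, $2\le\Lambda\le2j$, $S\in\mathcal S_\Lambda$, and let $\nu$ be a linear functional on $\cH_0\oplus\cH_1\oplus\cH_2$. Then there is a unique $f\in\cX_\Lambda$ with
\[
A_jf=S,\qquad\hat f_Y(0)=\nu(Y)\ \text{ for }\ell\le2,\qquad\hat f_Y(4\ell)=0\ \text{ for }\ell\geq3,
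\]
and $\|f\|_j\le C(\|S\|_j'+|\nu|)$.
\end{Proposition}
\begin{proof}
By Lemma~\ref{radial}, each profile depends on one parameter, and it is subject to one linear condition. So existence follows from uniqueness, and it suffices to prove the estimate. Assume $\|S\|_j'+|\nu|\le1$. Fix a unit vector $Y\in\cH_\ell$ and write $F=f_Y$, $y=\hat f_Y$, $s=\hat S_Y$, $W_n=W_{\ell,n}$ and $\Phi=\Phi_\ell$. The constants $C$ in Steps 1--3 do not depend on $M_3,M_4,R$.

\emph{Step 1. The bound on $y$ to the right of the boundary point.} We have
\[
e^{-\beta/2}\cM_\ell e^{\beta/2}=-\tfrac34\fa-\tfrac12j+\Big[\tfrac12\ell+\sigma(\ell+\tfrac32)\beta+\sigma\ell(\ell+2)\Big].
\]
If $\ell\geq3$ and $\beta\geq4\ell$, the bracket is at most $\fa/2$, and $W_\ell=W_{\ell+1}$ is a constant multiple of $e^{\beta/2}$. Since $\beta\le\fa$, the maximum principle gives $|y|\le4W_\ell$ on $[4\ell,\infty)$.

If $\ell\le2$, the bracket is at most $\fa/2+C$. As in~\eqref{sqrt}, $\cM_\ell\sqrt\beta\le\big(12\sigma-\frac{j-2}{2\beta}\big)\sqrt\beta$. Hence, for large $j$,
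\[
\cM_\ell\big(e^{\beta/2}+\sqrt\beta\big)\le-\tfrac14(\fa+j)e^{\beta/2}-\tfrac14j\beta^{-1/2}\le-c(j+\beta)W_3 ,
\]
and $|y|\le CW_\ell$ on $[0,\infty)$.

\emph{Step 2. Reduction to first order.} Let $0\le k\le j$, $n=\ell+k$, $m=n+\frac32\le4j$ and $\eta=\eta_n=j/(4\sigma m)$. Differentiating~\eqref{lap}, we see that $y_k=(-1)^ky^{(k)}$ satisfies
\[
\cM_ny_k=(-1)^ks^{(k)}-k(1+2\sigma\beta)y_{k-1}+\sigma k(k-1)y_{k-2}=:s_k .
\]
Put
\[
\mu=\frac m{\beta+\eta},\qquad\xi=\eta\mu=m-\beta\mu,\qquad\lambda=2+\mu,
\]
and note that $0\le\xi\le m$, $\sigma\beta\xi\le j/4$ and $\sigma\xi^2\le j\mu/4$. The function $v=y_k'+\lambda y_k$ solves
\[
\fa v'-(\fa\lambda+\fb_n)v=z:=s_k-\fq y_k,
\]
where
\begin{align*}
\fq&=\fa(\lambda^2-\lambda'-1)+\fb_n\lambda+\sigma n(n+2)\\
&=3\fa+2j+2m+3-4(1+\sigma\beta)\xi+\sigma\xi^2-\sigma(m+\tfrac34)+\mu(j+\tfrac32-\xi)+\fa\mu^2/m .
\end{align*}
Since $\fa\mu^2/m\le\mu+\sigma m$, we obtain
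\begin{equation}\label{q}
|\fq|\le C(\fa+j+j\mu).
\end{equation}
Let $V$ be the product of $W_n$ or $W_{n+1}$ with a smooth positive nonincreasing function. By~\eqref{P}, for $j\geq32\sigma+5$,
\begin{align*}
-\fa\frac{V'}V+\fa\lambda+\fb_n&\geq\tfrac12\fa+j+m+\tfrac32-(1+\sigma\beta)(4+\xi)+\fa|\Phi'|\\
&\geq\tfrac14(\fa+j)+\fa|\Phi'|=:\fg .
\end{align*}
Now if $\gamma>0$ and $|u'-\gamma u|\le A\gamma$ on an interval, a bound $|u|\le A$ propagates from its right end to the whole interval. For $u=v/V$ this gives
\begin{equation}\label{first}
|z|\le A\fg V\ \text{ and }\ |v|\le AV\text{ at the right end}\quad\Longrightarrow\quad|v|\le AV .
\end{equation}
If the right end is $+\infty$, the second hypothesis is automatic, since $v=O(e^{-\beta})$.

\emph{Step 3. The bound on $y$ in $(0,4\ell]$, for $\ell\geq3$.} Take $k=0$. On $[4\ell,\infty)$ we have $\mu\le1$, so Step 1, \eqref{q} and~\eqref{first} give $|v|\le CW_\ell$ there. On $(0,4\ell)$ define the decreasing functions
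\[
w_1=1+\mu(1+\beta/\eta)^{-1/2}=\frac{|\Phi'|}{M_3},\qquad w_2=\frac{\ell\eta}{\beta(\beta+\eta)} .
\]
If $\beta\le\eta$, then $w_1\geq\mu/\sqrt2$. If $\beta\geq\eta$, then $\fa w_1^2\geq\sigma\beta^2\mu^2\eta/(\beta+\eta)\geq j\mu/16$. Hence, for $M_3\geq1$,
\[
\fg w_1\geq c(\fa+j+j\mu).
\]
Also $\beta\le8j$ and $\ell/\beta\le\mu+w_2$, so~\eqref{P} gives $|s|\le Cj(1+\mu+w_2)W_\ell$.

Fix $\beta_*\in(0,4\ell)$ and let $A=\max_{[\beta_*,4\ell]}|y|/W_\ell$. The last two bounds and~\eqref{q} show that $|z|\le C\fg V$ on $[\beta_*,4\ell]$, where $V=((1+A)w_1+w_2)W_\ell$. By~\eqref{first}, $|v|\le CV$ there.

The function $u=y/W_\ell$ vanishes at $4\ell$ and solves $u'-\gamma u=v/W_\ell$, with
\[
\gamma=-\frac{W_\ell'}{W_\ell}-\lambda\geq M_3w_1+\frac{(\ell-\frac52)\eta}{\beta(\beta+\eta)}-\frac4{\beta+\eta}-\frac72\geq\frac{M_3}2w_1+\frac16w_2 .
\]
Here we used $1/\eta\le16\sigma$ and assumed $M_3\geq7+128\sigma$. It follows that $A\le C(1+A)/M_3+C$. Fixing $M_3$ large, we get $A\le C$, independently of $\beta_*$. Together with Step 1,
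\begin{equation}\label{k0}
|y|\le A_0W_\ell\quad\text{on }(0,\infty)\text{ for all }\ell,\qquad A_0=A_0(\sigma)\geq1 .
\end{equation}

\emph{Step 4. Derivatives of order $k\le j$.} Suppose that $k<j$ and $|y_i|\le A_0R^iW_{\ell+i}$ for $i\le k$. By~\eqref{P},
\[
nP_{n-1}\le(3+\beta)P_n,\qquad\lambda P_n\le CP_{n+1}.
\]
For $n\le2$, the second bound holds because $\mu\le m/\eta\le56\sigma$. With~\eqref{q}, these bounds give $|z|\le CA_0R^k(\fa+j)W_{n+1}$. By~\eqref{first},
\[
|y_{k+1}|\le|v|+\lambda|y_k|\le CA_0R^kW_{n+1},
\]
with $C$ independent of $R$ and $M_4$. For $R\geq C$ the induction closes.

\emph{Step 5. The value $F(1)$.} Let $\beta_1=Mj$, with $M\geq2$ to be chosen, and $\varepsilon=E-1$. Let $\langle\cdot\rangle$ be the average with respect to the measure $\varepsilon^{\ell+1/2}(2+\varepsilon)^{1/2}e^{-\beta_1E}dE$. Its total mass is at least $e^{-3\beta_1}$, so~\eqref{transf}, \eqref{Phi} and~\eqref{k0} give
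\[
|\langle F\rangle|\le e^{3\beta_1}|y(\beta_1)|\le A_0M_4^j,\qquad M_4:=e^{4M+14M_3}.
\]
Rescaling $\varepsilon$ shows that $\langle e^{r\varepsilon}\rangle\le(1-r/\beta_1)^{-\ell-2}$ for $0\le r<\beta_1$.

Apply Lemma~\ref{radial}(i) with $A=|F(1)|+M_4^j$, and use~\eqref{Psi}. For $\varepsilon\le1$ we get $|F-F(1)|\le A(e^{2M_1j\varepsilon/(\ell+1)}-1)$. For $\varepsilon\geq1$ and $M\geq8M_1$ we get $|F-F(1)|\le CAe^{2M_1j\varepsilon}\le CAe^{-\beta_1/4}e^{\beta_1\varepsilon/2}$. Therefore
\[
\langle|F-F(1)|\rangle\le A\bigg[\Big(1-\frac{2M_1}{M(\ell+1)}\Big)^{-\ell-2}-1+Ce^{-Mj/4}2^{2j+2}\bigg]\le\frac A2,
\]
if $M=M(\sigma)$ is large. Thus $|F(1)|\le CM_4^j$, and Lemma~\ref{radial}(i) gives the required bounds on $F$ and $F'$.

\emph{Step 6. Derivatives of order $k>j$.} By Step 5, $E^5|F|\le C_1^j$, with $C_1$ independent of $R$. We take $R\geq C_1$ in addition to the condition in Step 4. Then~\eqref{crude} gives $|y_k|\le2R^kW_{\ell+k}$.
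\end{proof}

The same norms control the operator $B$ in~\eqref{B}. The term containing a spatial derivative gains a factor $1/j$.

\begin{Lemma}\label{map}
For $j\geq j_*$ and $f\in\cX_{2j}$,
\[
j\|p^af\|_j'+\|Ep^b\partial_{p^a}f\|_j'+\|p^b(p^c\partial_{p^a}-p^a\partial_{p^c})f\|_j'\le C\|f\|_j .
\]
\end{Lemma}
\begin{proof}
For $Y\in\cH_\ell$ we have $p^aY=Y_++(E^2-1)Y_-$, where the maps $Y\mapsto Y_\pm\in\cH_{\ell\pm1}$ have norm at most one. The map $\partial_{p^a}:\cH_\ell\to\cH_{\ell-1}$ has norm at most $2\ell$. The suprema over $Y$ in our norms are Hilbert norms on $\cH_\ell$, so only these operator norms enter. By~\eqref{Psi} and~\eqref{Phi}, the weights $Z_{j\ell}$ and $W_{\ell,n}$ change by a bounded factor when $\ell$ changes by one.

Multiplication by $p^a$ multiplies the profiles by $E\pm1$. Also, $(-\partial_\beta)^k$ of the transform of $p^af$ is the integral of $f$ against
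\[
\big[E^kY_++(E^{k+2}-E^k)Y_-\big]e^{-\beta E}\,dp/E .
\]
This is bounded by $CR^{k+2}W_{\ell,n+1}\|f\|_j$, where $n=\ell+k$, and the first estimate follows. The third is a consequence of the first, since a rotation field acts on $\cH_\ell$ with norm at most $\ell\le2j$.

For the second estimate, the bound on the profiles follows from
\[
Ep^b\partial_{p^a}\frac{FY}{(1+E)^\ell}=\frac1{(1+E)^\ell}\Big[\Big(F'-\frac{\ell F}{1+E}\Big)p^ap^bY+EFp^b\partial_{p^a}Y\Big].
\]
In the transform we integrate by parts, and obtain the integral of $-f$ against
\[
\big[E^{k+1}\partial_{p^a}(p^bY)+(kE^{k-1}-\beta E^k)p^ap^bY\big]e^{-\beta E}\,dp/E .
\]
It is bounded by $CR^{k+4}\big((n+1)W_{\ell,n+1}+\beta W_{\ell,n+2}\big)\|f\|_j$. Since $n\le3j+2$, \eqref{P} bounds this by $C(j+\beta)R^kW_{\ell,n+1}\|f\|_j$.
\end{proof}

\subsection{Asymptotic data for global existence}
The estimates above reduce the problem to finitely many orders.

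\begin{Lemma}\label{sum}
Let $h$ be admissible and $j_1\geq j_*$. Suppose that, for $2\le j<j_1$, real solutions $f_j$ of~\eqref{hier} and~\eqref{mom} are given, which are analytic in $x$ with values in $\cX_{j+j_1}$. Then they are the first terms of a series~\eqref{series} whose sum is smooth and solves~\eqref{EVFP} with $\phi=\phi^h$, for small $\tau$. If the tail of $f_2$ is positive, then $f\geq c\tau^5E^{-5}$ for small $\tau$ and some $c>0$.
\end{Lemma}
\begin{proof}
For $j\geq j_1$ define $f_j$ by Proposition~\ref{main}, with $S=S_j$ and $\nu=\nu_j$. Since $\kappa=O(\tau)$, the operator $B_0$ raises the degree by at most one. The other $B_i$ raise it by at most two. So $S_j$ and $f_j$ have degree at most $j+j_1\le2j$, as required.

Work on a complex polydisc as in~\eqref{nagumo}, and let constants now depend on $h$ and the given $f_j$. The solution operator of Proposition~\ref{main} is linear and independent of $x$, so each $f_j$ is holomorphic. The coefficients of $B_i$ are bounded by $C^{i+1}$, and $|\nu_j|\le C^j$. Let $\alpha_j=\sup d^j\|f_j\|_j$, where $\|\cdot\|_j$ means $\|\cdot\|_{j_1}$ for $j<j_1$. Proposition~\ref{main}, Lemma~\ref{map} and the monotonicity of the norms give
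\[
\|f_j\|_j\le C^j+\sum_{i<j}C^{j-i}\Big(\|f_i\|_i+\frac1j\|\partial_xf_i\|_i\Big),\qquad j\geq j_1 .
\]
By~\eqref{nagumo}, $\alpha_j\le C^j+\sum_{i<j}C^{j-i}\alpha_i$, so $\alpha_j$ grows at most geometrically. Summing over the harmonics costs a factor polynomial in $j$. Hence $|f_j|\le C^jE^{-5}$ on a smaller polydisc. Finitely many such polydiscs cover $\Sigma$.

The sum $f$ is continuous, holomorphic in $(\tau,x)$, and solves~\eqref{FP} in distributions. For fixed $(\tau,x)$ this is an elliptic equation in $p$, with sources $\partial_\tau f$ and $\partial_xf$. By Cauchy's formula these have the same regularity in $p$ as $f$, so $f$ is smooth by elliptic bootstrapping. Lemma~\ref{match} gives~\eqref{EE}.

Finally, $f_2$ is a combination of finitely many fixed functions of $p$, so $E^5f_2$ converges to its tail uniformly in $x$. If the tail is positive, then $f_2\geq2cE^{-5}$ for $E\geq E_0$ and some $c,E_0>0$. For $E\le E_0$ the function $f_0$ is bounded below. The lower bound now follows from $\tau^{-3}f=f_0+\tau^2f_2+O(\tau^3E^{-5})$.
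\end{proof}

We can now prove the existence theorem.

\begin{Theorem}\label{exist}
For each $\sigma>0$ there is an integer $m_*$ with the following property. Given any asymptotic data, there is an admissible polynomial $h^*=\sum_{m<m_*}\tau^mh_m$ such that, for every family $q(\tau,x)$ of symmetric tensors which is analytic up to $\tau=0$, the metric
\[
g=\tau^{-2}\big(-d\tau^2+h^*+\tau^{m_*}q\big)
\]
belongs to a regular solution with these data and with $f>0$.
\end{Theorem}
\begin{proof}
Let $m_*=j_*+3$. The coefficients $h_0,\dots,h_4$ are given by~\eqref{adm}. For $j=2,\dots,j_*-1$ we choose first $f_j$ and then $h_{j+3}$. At step $j$, both $S_j$ and $\nu_j(p^a)$ are already determined.

For $j=2$, take the solution of~\eqref{hier} whose profiles vanish at $E=1$, and add a constant multiple of the radial solution of $A_2f=0$. By Lemma~\ref{nondeg}(b) the multiple can be chosen so that the tail is positive everywhere. By~\eqref{S2}, $f_2$ is even in $p$. As $\nu_2(p^a)=0$ by~\eqref{lead}, condition~\eqref{mom} holds on $\cH_1$.

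For $j\geq3$, solve~\eqref{hier} by Lemma~\ref{radial}. Let the profiles with $\ell\neq1$ vanish at $E=1$. By Lemma~\ref{nondeg}(a), those with $\ell=1$ can be chosen, in a unique way, so that~\eqref{mom} holds on $\cH_1$.

In both cases $f_j$ is analytic in $x$, with values in $\cX_j$. Since $m=j+3\geq5$, formula~\eqref{var} shows that $h_m\mapsto\nu_j|_{\cH_0\oplus\cH_2}$ is an affine bijection at each point of $\Sigma$. So there is a unique analytic $h_m$ for which the rest of~\eqref{mom} holds.

These steps do not involve $q$, and Lemma~\ref{sum} with $j_1=j_*$ completes the proof.
\end{proof}

If the diffusion is not too strong, the lower order coefficients are free as well, and we can say which metrics occur.

\begin{Theorem}\label{char}
Fix asymptotic data, and let $\Theta$ be given by~\eqref{Theta}.
\begin{itemize}
\item[(a)] For every $\sigma>0$ and every regular solution, $h$ is admissible and $\Theta$ is positive semidefinite.
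\item[(b)] If $\sigma\le1/12$, then every admissible $h$ for which $\Theta$ is positive definite belongs to a regular solution with $f>0$.
\end{itemize}
\end{Theorem}
\begin{proof}
(a) By~\eqref{grad} and~\eqref{series}, $\phi=3+\sigma N\tau^3+O(\tau^5)$, and $T$ has the expansion in~\eqref{lead}. So $G$ agrees up to $O(\tau^5)$ with the Einstein tensor of an admissible family. Suppose that $h$ first differs from that family by a term $\tau^mu$, with $1\le m\le4$. Then~\eqref{var} gives $\tr u=0$ and $m=3$. This is impossible, because both coefficients of order three have trace-free part $\Pi$. Thus $h$ is admissible. Since $\Box_g\phi=0$, we get $\phi=\phi^h$ and $T=\widetilde T$.

We have
\[
A_2^*(p^ap^b)=\sigma(8p^ap^b+2\delta^{ab}),\qquad\int f_0|p|^4\frac{dp}{E}=15\sigma^2(\rho_0+\sigma N).
\]
Hence~\eqref{S2}, \eqref{Theta} and~\eqref{tail} give
\begin{equation}\label{flux}
\Theta^{ab}=\lim_{r\to\infty}\int f_2\,p^ap^b(-p\cdot\nabla_p\chi_r)\,dp .
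\end{equation}
As $f\geq0$, we have $E^5f_2\geq-\tau^{-2}E^5f_0-C\tau$ for all small $\tau$. So $\liminf_{E\to\infty}E^5f_2\geq0$, and $\Theta\geq0$.

(b) The positive even function
\[
\omega\mapsto\frac3{4\pi}(\det\Theta)^{-1/2}\,\Theta^{-1}(\omega,\omega)^{-5/2}
\]
on $S^2$ has second moments $\Theta^{ab}$. This is seen by integrating $p^ap^b$ over the ellipsoid $\Theta^{-1}(p,p)<1$. Its expansion in spherical harmonics converges uniformly in $(x,\omega)$. Truncating at a large degree $\Lambda$, we obtain a positive even function $\theta_*(x,\omega)$, analytic in $x$, with the same second moments.

Let $j_1=\max\{j_*,\Lambda\}$. For $2\le j<j_1$ solve~\eqref{hier} as follows. The profiles with $\ell\le2$ are determined by~\eqref{mom}, thanks to Lemma~\ref{nondeg}(a). For $j=2$ and even $\ell\geq4$, we use Lemma~\ref{nondeg}(b) to give the tail the same components as $\theta_*$. All other profiles vanish at $E=1$.

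Lemma~\ref{sum} yields a solution of~\eqref{EVFP}, so far without a sign. The derivation of~\eqref{flux} did not use the sign of $f$, so by~\eqref{tail} the tail of $f_2$ has second moments $\Theta^{ab}$. These determine its components of degree $0$ and $2$. The tail is therefore $\theta_*>0$, and $f>0$ by Lemma~\ref{sum}.
\end{proof}

\subsection{Initial data for non-existence}
Cauchy data on a three-manifold $\Sigma$ consist of a Riemannian metric $\gamma$, a symmetric tensor $K$, a function $\phi_{\rm in}$, and a distribution function $f_{\rm in}\geq0$ on $T\Sigma$ with finite energy density, all of them smooth. The constraints are the Hamiltonian and momentum constraints of~\eqref{EE}, and the tangential part of~\eqref{grad}. They involve $f_{\rm in}$ only through its integrals against $E\,dp$, $p^a\,dp$ and $v^a\,dp$, where $v=p/E$. A development is a smooth solution of~\eqref{EVFP}--\eqref{grad} with $f\geq0$, defined on a one-sided neighborhood of $\Sigma$, which induces the data.

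\begin{Theorem}\label{nonex}
Let $(\gamma,K,\phi_{\rm in},f_{\rm in})$ satisfy the constraints, with $f_{\rm in}\not\equiv0$. There is $w\in C_c^\infty(T\Sigma)$ such that, for all small $\epsilon\neq0$, the data $(\gamma,K,\phi_{\rm in},f_{\rm in}+\epsilon w)$ satisfy the constraints and have no development. Each of them has a neighborhood, in the $C^1\times C^0\times L^1$ topology for $(\gamma,K,f_{\rm in})$, in which no data have a development.
\end{Theorem}
\begin{proof}
In a development, take Gauss coordinates and an orthonormal frame which is parallel along $e_0=\partial_t$. Let $D$ be the covariant derivative of the slices. Integrating~\eqref{FP} against $v^a\,dp/E$ and using $\mathcal D_pv^a=-2E^{-2}v^a$, we find
\[
\partial_tJ^a+K_{ab}J^b+D_b\int fv^av^b\,dp=\int f\big(K(v,v)-\tr K-2\sigma E^{-3}\big)v^a\,dp .
\]
By~\eqref{EE} the energy density is locally bounded, so $\int_{E>r}f\,dp\to0$ locally uniformly as $r\to\infty$. This justifies the identity in distributions, and shows that the integrals are continuous up to $t=0$. By~\eqref{grad},
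\[
0=dJ(e_0,e_a)=\partial_tJ^a+K_{ab}J^b+e_aJ^0 .
\]
So the data satisfy, in distributions on $\Sigma$, the additional equation
\begin{equation}\label{hidden}
D_b\int f_{\rm in}(\delta^{ab}-v^av^b)\,dp+\int f_{\rm in}\big(K(v,v)-\tr K-2\sigma E^{-3}\big)v^a\,dp=0 .
\end{equation}
The weights are bounded, so the failure of~\eqref{hidden} is an open condition in the stated topology. If it fails for the given data, take $w=0$.

Otherwise, choose a local orthonormal frame and bounded open sets $U\ni x_0$ and $U'\subset\R^3$ such that $f_{\rm in}\geq c>0$ on $U\times U'$. By analyticity, $(v^1)^2$ is not a linear combination of $1,E,p^a,v^a$ on $U'$. So there is $w_0\in C_c^\infty(U')$ orthogonal to these functions, with $\int w_0(v^1)^2dp=1$. Let $w=\zeta(x)w_0(p)$, where $\zeta\in C_c^\infty(U)$, $\zeta(x_0)=0$ and $e_a\zeta(x_0)=\delta_{a1}$. For small $\epsilon$, adding $\epsilon w$ preserves the sign of $f_{\rm in}$ and the constraints. It changes the left hand side of~\eqref{hidden} by a smooth vector field whose first component at $x_0$ is $-\epsilon$.
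\end{proof}

\section{Asymptotic behavior of solutions}\label{as}
We now verify that regular solutions are global to the future, and that they have no more symmetry than their data.

\begin{Theorem}\label{asym}
Every regular solution has the following properties.
\begin{itemize}
\item[(i)] All future directed causal geodesics are complete.
\item[(ii)] As $t\to\infty$, uniformly on $\Sigma$,
\[
K_{ab}=\delta_{ab}+O(e^{-2t}),\qquad\phi=3+\sigma Ne^{-3t}+O(e^{-5t}),\qquad|e^{3t}f-f_0|\le Ce^{-2t}E^{-5}.
\]
\item[(iii)] If $h_0$ has no non-zero Killing field on a connected open set $U\subset\Sigma$, then $g$ has none on $(0,\tau_0)\times U$.
\end{itemize}
\end{Theorem}
\begin{proof}
Part (ii) follows from Theorem~\ref{char}(a) and~\eqref{series}.

Along an affinely parametrized causal geodesic with spatial momentum $p$ we have $|p|\le\dot t$ and $\ddot t=-K_{ab}p^ap^b$. So $\dot t$ is bounded as long as $t$ is. Since $\Sigma$ is compact, an incomplete geodesic would have to reach $t=\infty$ in finite affine time. For large $t$, however, $K$ is positive definite and $\dot t$ is nonincreasing. This proves (i).

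By~\eqref{EE} and~\eqref{lead}, the scalar curvature of $g$ is
\[
R_g=4\phi-\tr_gT=12+(\rho_0+\sigma N)\Omega^3,
\]
where $\Omega=\tau+O(\tau^3)$ is analytic near $\tau=0$. A Killing field of $g$ preserves $\Omega$. It is therefore a Killing field of $\Omega^2g$, which is a smooth Lorentzian metric up to $\tau=0$. By the Killing transport equations the field extends smoothly to $\tau=0$. There it is tangent to the boundary and is a Killing field of $h_0$, hence zero. A Killing field that vanishes on a hypersurface vanishes identically, which proves (iii).
\end{proof}

We end with the question of stability. Let $(g^*,\phi^*,f^*)$ be the solution of Theorem~\ref{exist} with $q=0$. Its construction commutes with local isometries of the data. So if $h_0$ has constant curvature and $\Pi=0$, it is locally one of the homogeneous and isotropic solutions studied in~\cite{CP}. By Theorem~\ref{nonex}, a generic perturbation of its Cauchy data has no development. Yet the geometry can be perturbed freely, provided that the matter is adjusted to it. Fix a complex neighborhood of $\Sigma$, and let $\|\cdot\|$ denote the supremum norm of holomorphic extensions to it.

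\begin{Corollary}\label{cauchy}
Let $\tau_1>0$ be sufficiently small, and let $\gamma^*,K^*$ be the fundamental forms of $\{\tau=\tau_1\}$ in $g^*$. There are $C,\delta_0>0$ with the following property. If $\gamma,K$ are any analytic symmetric tensors with
\[
\delta:=\|\gamma-\gamma^*\|+\|K-K^*\|\le\delta_0,
\]
then they are the fundamental forms of $\{\tau=\tau_1\}$ in a future complete regular solution with the same asymptotic data, and
\[
|\phi-\phi^*|+E^5|f-f^*|\le C\delta\,\tau^3,\qquad0<\tau\le\tau_1,
\]
where $f$ and $f^*$ are compared in the frames of Section~\ref{der}.
\end{Corollary}
\begin{proof}
Consider $q=q_0+\tau q_1$, with complex $q_0,q_1$ and $\|q_0\|+\|q_1\|\le1$. In the proof of Theorem~\ref{exist} the functions $f_j$ with $j<j_*$ do not depend on $q$. So the bounds in Lemma~\ref{sum} hold uniformly on one interval $0<\tau<\tau_0$, and so does the positivity of $f$ for real $q$. Let $\tau_1<\tau_0$.

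The conditions $\tau^{-2}h=\gamma$ and $-\frac\tau2\partial_\tau(\tau^{-2}h)=K$ at $\tau=\tau_1$ determine $q_0,q_1$, with $\|q_0\|+\|q_1\|\le C\delta$. For small $\delta$ this gives the solution. If $q$ is replaced by $zq$, then $\tau^{-3}(\phi-3)$ and $\tau^{-3}E^5f$ are holomorphic and uniformly bounded for $|z|<1/(C\delta)$. The estimate follows from the Schwarz lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} J.~Angst, Asymptotic behavior of a relativistic diffusion in Robertson-Walker space-times, arXiv:1405.0142.
\bibitem{Bou} F.~Bouchut, Existence and uniqueness of a global smooth solution for the Vlasov-Poisson-Fokker-Planck system in three dimensions, J. Funct. Anal. 111 (1993), 239--258.
\bibitem{C} S.~Calogero, A kinetic theory of diffusion in general relativity with cosmological scalar field, J. Cosmol. Astropart. Phys. 11 (2011), 016; arXiv:1107.4973.
\bibitem{CP} S.~Calogero and S.~Pankavich, On the spatially homogeneous and isotropic Einstein-Vlasov-Fokker-Planck system with cosmological scalar field, arXiv:1606.05101.
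\bibitem{CV} S.~Calogero and H.~Velten, Cosmology with matter diffusion, arXiv:1308.3393.
\bibitem{EMT} G.~F.~R.~Ellis, D.~R.~Matravers and R.~Treciokas, Anisotropic solutions of the Einstein-Boltzmann equations: I. General formalism, Ann. Physics 150 (1983), 455--486.
\bibitem{Fr} H.~Friedrich, Existence and structure of past asymptotically simple solutions of Einstein's field equations with positive cosmological constant, J. Geom. Phys. 3 (1986), 101--117.
\bibitem{Ha} Z.~Haba, A relation between diffusion, temperature and the cosmological constant, arXiv:1604.00251.
\bibitem{Na} M.~Nagumo, \"Uber das Anfangswertproblem partieller Differentialgleichungen, Japan. J. Math. 18 (1942), 41--47.
\bibitem{Ol} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{PSU} G.~P.~Paternain, M.~Salo and G.~Uhlmann, Invariant distributions, Beurling transforms and tensor tomography in higher dimensions, arXiv:1404.7009.
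\bibitem{PZ} G.~P.~Paternain and H.~Zhou, Invariant distributions and the geodesic ray transform, arXiv:1511.04547.
\bibitem{Re} A.~D.~Rendall, Asymptotics of solutions of the Einstein equations with positive cosmological constant, Ann. Henri Poincar\'e 5 (2004), 1041--1064; arXiv:gr-qc/0312020.
\bibitem{Ri} H.~Ringstr\"om, \emph{On the Topology and Future Stability of the Universe}, Oxford University Press, 2013.
\bibitem{SH} D.~Shogin and S.~Hervik, Evolution of a simple inhomogeneous anisotropic cosmological model with diffusion, arXiv:1305.7039.
\bibitem{St} A.~A.~Starobinsky, Isotropization of arbitrary cosmological expansion given an effective cosmological constant, JETP Lett. 37 (1983), 66--69.
\bibitem{Sy} J.~L.~Synge, \emph{Relativity: The General Theory}, North-Holland, 1960.
\end{thebibliography}

\end{document}
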